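\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\MI}{\mathbf{I}}
\def\P{{\mathbb P}}

\begin{document}

\title[A halving argument for weighted Bernoulli sums]{A halving argument for R\'enyi entropies of weighted Bernoulli sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short counting proof of Li's logarithmic comparison between the R\'enyi entropies of orders zero and infinity of a weighted Bernoulli sum, with a slightly better constant. It rests on one observation: if the sum has an atom of mass $\rho$, then one can discard at least half of the weights while reducing the number of subset sums by a factor of at most $1/\rho$. The same averaging step shortens the proof of Li's comparison for positive orders. A separate entropic version of the halving argument removes the logarithm, and shows that there are at most $\rho^{-8}$ subset sums. Jain, Sah, and Sawhney conjectured this bound with exponent $2$ in place of $8$.
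\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

All logarithms in this paper are to base two. If a random variable $X$ takes finitely many values, with positive probabilities $f(x)$, its \textit{R\'enyi entropy} of order $\alpha\in[0,\infty)\setminus\{1\}$ is
$$
H_\alpha(X)=\frac{1}{1-\alpha}\log\sum_x f(x)^\alpha.
$$
The limiting cases are the Shannon entropy $H(X)=H_1(X)$ and the min-entropy $H_\infty(X)=-\log\max_x f(x)$. The map $\alpha\mapsto H_\alpha(X)$ is non-increasing, and for general $X$ the ratio $H_0(X)/H_\infty(X)$ can be arbitrarily large.

We study this ratio for the sums $S_w=\sum_{i=1}^n w_iX_i$, where $w\in\R^n$ and $X_1,\dots,X_n$ are independent and uniform on $\{0,1\}$. Put
$$
\rho(w)=\max_{t\in\R}\P(S_w=t),\qquad \cR(w)=\Big\{\sum_{i\in I}w_i: I\subseteq[n]\Big\},
$$
so that $H_0(S_w)=\log|\cR(w)|$ and $H_\infty(S_w)=-\log\rho(w)$. To bound the ratio is to show that one popular subset sum forces the number of distinct subset sums to be small.

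\begin{conj}[Jain, Sah, and Sawhney \cite{JSS21}]\label{conj:main}
Every $w\in\R^n$ satisfies $H_0(S_w)\le 2H_\infty(S_w)$.
\end{conj}

\begin{rmk}
The factor $2$ would be optimal, since $w=(1,\dots,1)$ has $H_0(S_w)=\log(n+1)$ and $H_\infty(S_w)=\frac12\log n+O(1)$. In their work on bin packing, Nederlof, Pawlewicz, Swennenhuis, and W\c{e}grzycki \cite{NPSW23} proved that $H_\infty(S_w)\le\varepsilon n$ implies $H_0(S_w)\le\delta(\varepsilon)n$, where $\delta(\varepsilon)\to0$ as $\varepsilon\to0$. The rate was improved to $\delta(\varepsilon)=O(\sqrt\varepsilon)$ in \cite{JSS21}, and then to $\delta(\varepsilon)=O(\varepsilon\log(1/\varepsilon))$ by Li \cite{Li26}, whose entropic formulation we follow.
\end{rmk}

\subsection{Main results}

Our main purpose is to give simpler proofs of the two main theorems of \cite{Li26}. The first is \cite[Theorem 1.4]{Li26}, with the same constants.

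\begin{thm}\label{thm:positive}
For every $w\in\R^n$ and $\alpha>0$, we have $H_\alpha(S_w)\le C_\alpha H_\infty(S_w)$, where
$$
C_\alpha=
\begin{cases}
\frac{k_\alpha+2(1-2^{k_\alpha}\alpha)}{1-\alpha}, & 0<\alpha<1/2,\\
2, & 1/2\le\alpha<2,\\
\frac{\alpha}{\alpha-1}, & 2\le\alpha<\infty,
\end{cases}
\qquad k_\alpha=\Big\lceil\log\frac1{2\alpha}\Big\rceil.
$$
\end{thm}

The second is the logarithmic comparison \cite[Theorem 1.5]{Li26}, with the additive constant $2$ there lowered to $1$.

\begin{thm}\label{thm:zero}
If $w\in\R^n$ has $m\ge1$ nonzero coordinates, then
$$
H_0(S_w)\le\min\Big\{\log(m+1),\ 1+\log\frac{m}{H_\infty(S_w)}\Big\}\,H_\infty(S_w).
$$
\end{thm}

For $w=0$, both entropies vanish. The idea behind our proof of Theorem \ref{thm:zero} also leads to a dimension-free bound, which appears to be new. It is not used in the proofs of the two theorems above.

\begin{thm}\label{thm:free}
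Every $w\in\R^n$ satisfies
$$
H_0(S_w)\le 4H(S_w)\le 8H_\infty(S_w).
$$
\end{thm}

\begin{rmk}
Theorem \ref{thm:free} gives $|\cR(w)|\le\rho(w)^{-8}$, so one may take $\delta(\varepsilon)=8\varepsilon$. This is Conjecture \ref{conj:main} up to the value of the constant. We do not obtain the constant $2$.
\end{rmk}

\subsection{Comparison with related work}

The arguments of \cite{AKKN16, NPSW23, JSS21} work with two subsets of the cube: a set containing one representative of each subset sum, and a largest fiber of the sum. Our counting argument starts from the same two sets. The closest earlier work is \cite{Li26}, where the logarithmic comparison is proved in three stages.
\begin{enumerate}
\item A uniform point of the cube is coupled with a uniform point of the largest fiber by addition modulo two. An analysis of the resulting conditional laws and likelihood ratios, followed by the Cauchy--Schwarz inequality, relates order $\gamma$ to order $2\gamma$. This yields Theorem \ref{thm:positive}.
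\item An interpolation inequality passes from a suitably chosen positive order to order zero.
\item A separate argument, which expands the weights in a maximal dissociated subset, gives the factor $\log(m+1)$.
\end{enumerate}

From Li's coupling we retain only the underlying random change of signs, in the form of a pigeonhole statement (Lemma \ref{lem:split}). Our proofs then go as follows.
\begin{enumerate}
\item \textbf{Theorem \ref{thm:positive}}. The factorization into two independent partial sums and the doubling of the order by Cauchy--Schwarz are Li's ideas. We condense the argument: with the right weight function in the pigeonhole statement, the doubling step is a single chain of inequalities, with no conditional laws.
\item \textbf{Theorem \ref{thm:zero}}. Here we take a different route, and work directly at order zero by halving the number of weights. We split the weights into two parts so that, for a $\rho(w)$-fraction of the representatives, either partial sum determines the whole sum. We keep the smaller part and repeat. No positive-order entropy, Cauchy--Schwarz inequality, interpolation, or expansion in a dissociated set is needed. The complete proof consists of Section \ref{sec:split} and Section \ref{sec:zero}.
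\item \textbf{Theorem \ref{thm:free}}. The logarithm in Theorem \ref{thm:zero} arises because each halving costs $H_\infty(S_w)$. If we add independent noise and measure the cost by Shannon entropy, the costs telescope. The tools are standard. One is an inequality of Kaimanovich and Vershik \cite{KV83}, with the proof by data processing as in \cite{Mad08}. The other is data processing for the sum of two noisy observations, a device used for the entropy power inequality in \cite{Rio07}.
\end{enumerate}

\section{Proof of Theorem \ref{thm:positive}}

\subsection{Splitting the weights}\label{sec:split}

It is convenient to use signs. For $x\in\{-1,1\}^n$ and $I\subseteq[n]$, write
$$
s_I(x)=\sum_{i\in I}w_ix_i,\qquad s=s_{[n]},
$$
and call $w_I=(w_i)_{i\in I}$ a \textit{subvector} of $w$. The empty subvector is allowed, and its only sum is $0$. Let $\xi_i=2X_i-1$, and put $W_I=s_I(\xi)$ and $W=s(\xi)$. Then $W_I$ is the image of $\sum_{i\in I}w_iX_i$ under an affine bijection, so the two have the same R\'enyi entropies. In particular, $s_I$ takes exactly $|\cR(w_I)|$ values. Conditioning on the signs outside $I$ shows that
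\begin{equation}\label{eq:mono}
\rho(w)\le\rho(w_I).
\end{equation}
Fix $\tau$ with $\P(W=\tau)=\rho(w)$, and let
$$
B_I=\{x\in\{-1,1\}^n: s_I(x)-s_{I^c}(x)=\tau\}.
$$

\begin{lem}\label{lem:split}
For every $g:\{-1,1\}^n\to[0,\infty)$, there is $I\subseteq[n]$ such that
$$
\sum_{x\in B_I}g(x)\ge\rho(w)\sum_{x\in\{-1,1\}^n}g(x).
$$
\end{lem}

\begin{proof}
Choose $I$ uniformly at random. For each fixed $x$, reversing the signs outside $I$ produces a uniform point of the cube, so $x\in B_I$ with probability $\rho(w)$. Hence the right side is the expectation of the left side.
\end{proof}

\subsection{Doubling the order}

Let $f$ be the probability mass function of $W$, and write $M_\gamma(w)=\sum_t f(t)^\gamma=2^{(1-\gamma)H_\gamma(S_w)}$.

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Let $0<\gamma\le1/2$. Apply Lemma \ref{lem:split} to $g(x)=2^{-n}f(s(x))^{\gamma-1}$, whose total sum is $M_\gamma(w)$. Let $p$ and $q$ be the mass functions of the independent variables $W_I$ and $W_{I^c}$, and let $u$ and $v$ range over their supports. By $f(u+v)\ge p(u)q(v)$ and the Cauchy--Schwarz inequality,
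\begin{align*}
\rho(w)M_\gamma(w)&\le\sum_{u-v=\tau}p(u)q(v)f(u+v)^{\gamma-1}\\
&\le\sum_{u-v=\tau}p(u)^\gamma q(v)^\gamma\le\sqrt{M_{2\gamma}(w_I)M_{2\gamma}(w_{I^c})}.
\end{align*}
Thus some subvector $w'$ satisfies
\begin{equation}\label{eq:double}
M_\gamma(w)\le M_{2\gamma}(w')/\rho(w).
\end{equation}

Since $M_1=1$, the case $\gamma=1/2$ gives $H_\alpha(S_w)\le H_{1/2}(S_w)\le2H_\infty(S_w)$ for all $\alpha\ge1/2$. For $\alpha<1/2$, put $\beta=2^{k_\alpha}\alpha\in[1/2,1)$. We apply \eqref{eq:double} $k_\alpha$ times, and then apply the bound just proved at order $\beta$ to the final subvector $w''$. In view of \eqref{eq:mono}, this gives
$$
M_\alpha(w)\le\rho(w)^{-k_\alpha}M_\beta(w'')\le\rho(w)^{-k_\alpha-2(1-\beta)},
$$
as required. For $\alpha\ge2$, the claim is the trivial bound $M_\alpha(w)\ge\rho(w)^\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm:zero}}\label{sec:zero}

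\begin{lem}[Halving]\label{lem:halving}
Every $w\in\R^n$ has a subvector $w'$ of length at most $n/2$ such that $|\cR(w')|\ge\rho(w)|\cR(w)|$.
\end{lem}

\begin{proof}
Let $A\subseteq\{-1,1\}^n$ contain exactly one preimage of each value of $s$. Lemma \ref{lem:split}, applied to the indicator of $A$, gives a set $I$ with $|A\cap B_I|\ge\rho(w)|\cR(w)|$. On $B_I$ we have
$$
s=2s_I-\tau=2s_{I^c}+\tau.
$$
Since $s$ is injective on $A$, both $s_I$ and $s_{I^c}$ are injective on $A\cap B_I$. Take $w'$ to be the shorter of $w_I$ and $w_{I^c}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Delete the zero weights, and put $h=H_\infty(S_w)$. Since $2^{-m}\le\rho(w)\le1/2$, we have $1\le h\le m$. Apply Lemma \ref{lem:halving} $k$ times. By \eqref{eq:mono}, each step divides the number of subset sums by at most $2^h$. At most $m/2^k$ weights remain, and they have at most $2^{m/2^k}$ subset sums. Therefore
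$$
H_0(S_w)\le kh+\frac m{2^k}\qquad\text{for every integer } k\ge0.
$$
Choose $k$ so that $m/h=2^kr$ with $1\le r<2$. By concavity, $r\le1+\log r$ on $[1,2]$, and so
\begin{equation}\label{eq:log}
H_0(S_w)\le(k+r)h\le\Big(1+\log\frac mh\Big)h.
\end{equation}

It remains to show that $H_0(S_w)\le h\log(m+1)$. If all the weights have the same absolute value, then $|\cR(w)|=m+1$, and we use $h\ge1$. Otherwise, some two weights have four distinct subset sums. Then $h\ge2$ by \eqref{eq:mono}, and \eqref{eq:log} gives $H_0(S_w)\le h\log m$.
\end{proof}

\section{Proof of Theorem \ref{thm:free}}

Let $\xi'$ be an independent copy of $\xi$, and put $W_I'=s_I(\xi')$ and $W'=s(\xi')$. Mutual information is denoted by $\MI(\cdot\,;\cdot)$. For a fixed $K\subseteq[n]$, the symbol $\E_I$ denotes the uniform average over all subsets $I\subseteq K$. Entropies under this average are computed with $I$ fixed.

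\begin{lem}\label{lem:copies}
For every $K\subseteq[n]$, we have $\E_I H(W_I+W_I')\le H(W_K)$.
\end{lem}

\begin{proof}
Let $Z,U,U'$ be independent and finitely supported, with $U$ and $U'$ identically distributed. Data processing gives the Kaimanovich--Vershik inequality
\begin{align*}
H(Z+U+U')-H(Z+U')&=\MI(U;Z+U+U')\\
&\le\MI(U;Z+U)=H(Z+U)-H(Z).
\end{align*}
Equivalently,
\begin{equation}\label{eq:KV}
\tfrac12H(Z)+\tfrac12H(Z+U+U')\le H(Z+U).
\end{equation}
Start from $W_K$ and treat the indices $i\in K$ one at a time. According to a fair coin, replace the summand $w_i\xi_i$ either by $0$ or by $w_i\xi_i+w_i\xi_i'$. Inequality \eqref{eq:KV}, with $Z$ the sum of the other current summands, shows that no step increases the entropy averaged over the coins. The final sum is $W_I+W_I'$ for a uniformly random $I\subseteq K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $a$ be uniform on the set $A$ from the proof of Lemma \ref{lem:halving}, and independent of $(\xi,\xi')$. Then $H(s(a))=H_0(S_w)$. For $K\subseteq[n]$, define
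$$
Y_K=s_K(a)+W_K,\qquad F(K)=H(Y_K)-2H(W_K)-H(W_K+W_K').
$$
We show that $F(K)\le0$ by induction on $|K|$, starting from $F(\emptyset)=0$.

Let $K\ne\emptyset$, let $I\subseteq K$, and put $J=K\setminus I$. Then $Y_K=Y_I+Y_J$. Given $a$, the variables $Y_I$ and $Y_J$ are translates of the independent variables $W_I$ and $W_J$. By data processing and subadditivity,
\begin{align}
H(Y_K)-H(W_K)&=\MI(a;Y_K)\le\MI(a;Y_I,Y_J)\notag\\
&=H(Y_I,Y_J)-H(W_I)-H(W_J)\notag\\
&\le H(Y_I)+H(Y_I-Y_J)-H(W_I)-H(W_J).\label{eq:step}
\end{align}

Now choose $I\subseteq K$ uniformly, independently of everything else. Put $z_i=1$ for $i\in I$ and $z_i=-1$ for $i\in J$, so that
$$
Y_I-Y_J=\sum_{i\in K}w_i(z_ia_i+z_i\xi_i).
$$
The vector $(z_ia_i)_{i\in K}$ is uniform given $a$, and the vector $(z_i\xi_i)_{i\in K}$ is uniform given $(a,z)$. These two vectors are therefore independent and uniform, and the unconditional law of the displayed sum is that of $W_K+W_K'$. Since conditioning on $I$ cannot increase entropy,
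$$
\E_IH(Y_I-Y_J)\le H(W_K+W_K').
$$
Average \eqref{eq:step} over $I$, and use this bound together with $\E_IH(W_J)=\E_IH(W_I)$. We obtain
$$
F(K)\le\E_I\big[H(Y_I)-2H(W_I)\big]-H(W_K)\le\E_IF(I),
$$
where the second inequality is Lemma \ref{lem:copies}. By induction, $F(I)\le0$ for every $I\subsetneq K$. Hence $F(K)\le2^{-|K|}F(K)$, which gives $F(K)\le0$.

Finally, take $K=[n]$. Adding an independent variable cannot decrease entropy, so
$$
H_0(S_w)=H(s(a))\le H(Y_{[n]})\le2H(W)+H(W+W')\le4H(S_w).
$$
The bound $H(S_w)\le2H_\infty(S_w)$ is the case $\alpha=1$ of Theorem \ref{thm:positive}.
\end{proof}

\section{Further directions}

Our arguments leave two questions open.
\begin{enumerate}
\item \textbf{The sharp constant.} The least $C$ such that $H_0(S_w)\le CH_\infty(S_w)$ for all $w$ lies between $2$ and $8$. A natural intermediate goal is $H_0(S_w)\le2H(S_w)$. This would follow from Conjecture \ref{conj:main}, and by Theorem \ref{thm:positive} it would imply $C\le4$.
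\item \textbf{Other distributions.} Li \cite[Theorem 3.6]{Li26} also proves a version of the bound with factor $\log(m+1)$ for biased Bernoulli variables in abelian groups, and asks for biased and $q$-ary versions of the dimension-free comparisons. Lemma \ref{lem:split} uses the symmetry of the uniform measure under changes of sign, and we have not treated these settings. What are the best constants there?
\end{enumerate}

\end{document}
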